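\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
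\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SA}{\mathcal{SA}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[A Schur--Agler functional calculus]{A Schur--Agler functional calculus for commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Sz.-Nagy--Foias functional calculus to any finite number of commuting contractions. If each of them is completely non-unitary, then the polynomial calculus extends weak-$*$ continuously to the Schur--Agler algebra of the polydisc. Neither a dilation nor a von Neumann inequality is assumed. The result holds more generally for complete Nevanlinna-Pick kernels on a product of balls. We also show that $H^\infty$ cannot replace the Schur--Agler algebra, even for polynomially bounded tuples.
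\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Sz.-Nagy and Foias showed that a completely non-unitary contraction $T$ gives rise to a weak-$*$ continuous homomorphism $f\mapsto f(T)$ on $H^\infty(\bD)$, see \cite[Chapter III]{SFBK}. Much of the structure theory of contractions is built on this calculus, as are the invariant subspace theorems of Brown, Chevreau and Pearcy \cite{BCP88}.

The theorem has been carried to several variables in two directions. On the ball, it was established by Eschmeier \cite{Esch97} for tuples satisfying von Neumann's inequality, by Clou\^atre and Davidson \cite{CD16a} for row contractions, and by Bickel, Hartz and McCarthy \cite{BHM} for the multiplier algebras of all regular unitarily invariant spaces. On the polydisc, Briem, Davie and \O ksendal \cite{BDO} constructed in 1974 an $H^\infty(\bD^2)$-calculus for two commuting completely non-unitary contractions.

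Each of these results starts from a dilation or from a von Neumann inequality. Three commuting contractions need not have either \cite{Parrott,Varopoulos}, and a recent preprint \cite{VN26} shows that the inequality fails with every constant. The existing theory of absolute continuity for three or more contractions \cite{Apostol,KO,Esch01,FR} accordingly assumes that the tuple is polynomially bounded. The purpose of this paper is to obtain the calculus without any such assumption.

\subsection{Main Results}
The \emph{Schur--Agler algebra} $\SA_n$, introduced in \cite{Agler}, consists of the holomorphic functions $f$ on $\bD^n$ for which
\[
 \|f\|=\sup\{\|f(T)\|: T_1,\dots,T_n \text{ commuting strict contractions}\}
\]
is finite. It equals $H^\infty(\bD^n)$ if $n\le 2$. It is a dual space, and bounded sequences converge weak-$*$ exactly when they converge pointwise. For commuting completely non-unitary contractions $T_1,\dots,T_n$, we consider two questions.
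\begin{itemize}
\item[(Q1)] Does $T$ have a weak-$*$ continuous $\SA_n$-functional calculus?
\item[(Q2)] If $T$ is polynomially bounded, does it have a weak-$*$ continuous $H^\infty(\bD^n)$-functional calculus?
\end{itemize}
Our main result is that the answer to (Q1) is always yes.

\begin{thm}\label{thm:main}
Let $T=(T_1,\dots,T_n)$ be a tuple of commuting completely non-unitary contractions on a Hilbert space $\cK$. Then for every $f\in\SA_n$, the limit
\[
 f(T)=\lim_{r\uparrow1}f(rT)
\]
exists in the weak operator topology. The map $f\mapsto f(T)$ is a unital, completely contractive, weak-$*$ continuous homomorphism $\SA_n\to\cB(\cK)$.
\end{thm}

No larger class of functions has this property. Indeed, if $f\notin\SA_n$, then $f(rT)$ is unbounded for a suitable direct sum $T$ of tuples of strict contractions. The theorem also fails for infinitely many contractions (Remark \ref{rem:infinite}).

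We prove Theorem \ref{thm:main} in a setting that includes the ball. For $1\le j\le n$, let
\[
 K_j(z,w)=\sum_{l=0}^\infty a_{j,l}\langle z,w\rangle^l,\qquad a_{j,0}=1,\quad a_{j,l}>0,
\]
be a complete Nevanlinna-Pick kernel on $\bB_{d_j}$, where $d_j<\infty$. By this we mean that $\sum_l a_{j,l}t^l$ has radius of convergence $1$ and that
\[
 b_j(t)=\sum_{l=1}^\infty b_{j,l}t^l:=1-\Big(\sum_{l=0}^\infty a_{j,l}t^l\Big)^{-1}
\]
has non-negative coefficients. The kernels of the Drury-Arveson space and of the Dirichlet space are examples. We consider commuting tuples $T=(T^{(1)},\dots,T^{(n)})$ whose $j$-th \emph{block} $T^{(j)}$ consists of $d_j$ operators, and we put
\[
 \Psi_j(X)=\sum_{i=1}^{d_j}T^{(j)}_iXT_i^{(j)*},\qquad \Phi_j=\sum_{l=1}^\infty b_{j,l}\Psi_j^l .
\]
Let $\cC$ be the class of those $T$ for which $\Phi_j(I)\le I$ for all $j$. This is the condition $1/K_j(T^{(j)},T^{(j)*})\ge0$ of \cite[Section 5]{BHM}, imposed on each block separately. Apart from commutativity, nothing links the blocks.

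For a polynomial $p$ on $\Omega=\bB_{d_1}\times\dots\times\bB_{d_n}$, set $\|p\|=\sup_{T\in\cC}\|p(T)\|$, and let $\cA$ be the completion of the polynomials. Let $\cM$ be the algebra of pointwise limits on $\Omega$ of $\|\cdot\|$-bounded sequences of polynomials. We call $T\in\cC$ \emph{$\cM$-absolutely continuous} if $p\mapsto p(T)$ extends to a weak-$*$ continuous homomorphism on $\cM$. Recall that a \emph{spherical unitary} is a commuting normal tuple $U$ with $\sum_iU_iU_i^*=I$.

\begin{thm}\label{thm:general}
Let $T\in\cC$. Suppose that there is no non-zero reducing subspace for $T$ on which one of the blocks $T^{(j)}$ is a spherical unitary. Then $T$ is $\cM$-absolutely continuous.
\end{thm}

If every $K_j$ is the Szeg\H{o} kernel of the disc, then $\cM=\SA_n$ and we obtain Theorem \ref{thm:main}. If $n=1$ and the kernel is regular in the sense of \cite{BHM}, then $\cM$ is its multiplier algebra by \cite[Theorem 5.4]{CH}, and we recover \cite[Theorem 4.3]{CD16a} and the complete Nevanlinna-Pick case of \cite[Theorem 1.1]{BHM}. The other spaces treated in \cite{BHM} are not covered here. For tuples that do have unitary parts, we prove a Lebesgue decomposition (Theorem \ref{thm:decomposition}) and characterize absolute continuity (Corollary \ref{cor:henkin}).

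The answer to (Q2) is no.

\begin{thm}\label{thm:counter}
For every $\delta>0$, there are four commuting completely non-unitary contractions $T=(T_1,\dots,T_4)$, jointly similar to commuting unitaries, such that
\[
 \|p(T)\|\le(1+\delta)\|p\|_\infty\quad\text{for all polynomials } p,
\]
but $p\mapsto p(T)$ has no weak-$*$ continuous extension to $H^\infty(\bD^4)$.
\end{thm}

Theorem \ref{thm:counter} uses the main result of \cite{VN26}, on which Sections \ref{sec:prelim} to \ref{sec:ac} do not depend. We do not know the answer to (Q2) for $n=3$.

\subsection{Outline of Paper}
Section \ref{sec:prelim} collects basic facts about $\cM$ and lifts polynomials to a free algebra.

Section \ref{sec:pure} contains our substitute for a dilation. We would like to divide a polynomial that vanishes to high order by the monomials of degree $m$, with a bound independent of $m$. Lemma \ref{lem:division} does this up to a harmless error, by coupling each block to a reversible random walk on $\{0,\dots,m\}$.

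In Section \ref{sec:ac}, this estimate shows that polynomials of high order only see a normal tuple attached to $T$. As in \cite[Section 4]{BHM}, a weak-$*$ closed ideal then yields a projection onto a unitary summand. An induction over the sets of blocks completes the proof of Theorem \ref{thm:general}.

Section \ref{sec:counter} proves Theorem \ref{thm:counter} by means of a Riesz product.

\section{Preliminaries}\label{sec:prelim}

\subsection{The algebra \texorpdfstring{$\cM$}{M}}\label{ss:algebra}
For $t\ge0$, we have $\sum_la_{j,l}t^l=\sum_kb_j(t)^k$ in $[0,\infty]$. As the radius of convergence is $1$, it follows that
\begin{equation}\label{eq:b}
 b_{j,1}>0,\qquad b_j(1)\le1,\qquad b_j(t)>1\ \text{ for } t>1.
\end{equation}
So the tuples in $\cC$ are uniformly bounded, and $\cC$ contains the points of $\overline\Omega$. In particular, $\|p\|_\infty\le\|p\|<\infty$. The class $\cC$ is stable under multiplying a block by a scalar of modulus at most $1$.

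We norm $f\in\cM$ by the infimum of $\sup_\nu\|p_\nu\|$ over all sequences of polynomials $p_\nu$ that tend to $f$ pointwise. By Montel's theorem, $f$ is holomorphic and the Taylor coefficients converge. Let $f=\sum_kf_k$ be the homogeneous expansion, and let $s_Nf$ be its Fej\'er means. Since $s_N$ is an average of rotations, it is contractive on polynomials, and hence $\|f\|=\sup_N\|s_Nf\|$. In the same way $\|f_k\|\le\|f\|$. For $r<1$, the function $f(rz)=\sum_kr^kf_k(z)$ therefore belongs to $\cA$, and its norm is at most $\|f\|$. All of this holds for matrices of functions too. On the polydisc, it shows that $\cM=\SA_n$ completely isometrically.

The closed unit ball of $\cM$ is compact and metrizable in the topology of pointwise convergence. By the Dixmier--Ng theorem \cite{Ng}, $\cM$ is the dual of the space $\cM_*$ of functionals that are continuous on this ball. (For another description of the predual of $\SA_n$, see \cite{HW}.) Restriction identifies $\cM_*$ isometrically with a subspace of $\cA^*$.

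A \emph{null sequence} is a $\|\cdot\|$-bounded sequence of polynomials that tends to $0$ pointwise on $\Omega$. The following criterion is standard, compare \cite[Lemma 1.1]{Esch97} and \cite[Lemma 3.1]{BHM}.

\begin{lem}\label{lem:extension}
A tuple $T\in\cC$ is $\cM$-absolutely continuous if and only if $p_\nu(T)\to0$ in the weak operator topology for every null sequence $(p_\nu)$. In this case the extension is completely contractive, and $f(rT)\to f(T)$ in the weak operator topology for every $f\in\cM$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, let $(p_\nu)$ be bounded with pointwise limit $f$. The difference of any two subsequences is null. So $p_\nu(T)$ has a weak limit $f(T)$, which depends only on $f$. The map $f\mapsto f(T)$ is linear and completely contractive.

Let $(g_\nu)$ be a bounded sequence in $\cM$ that tends to $0$ pointwise, and fix $x,y$. Fej\'er means $p_\nu$ of $g_\nu$ of large enough order form a null sequence with $\langle(g_\nu(T)-p_\nu(T))x,y\rangle\to0$. Hence $f\mapsto\langle f(T)x,y\rangle$ belongs to $\cM_*$, and the map is weak-$*$ continuous. It is multiplicative because multiplication is separately continuous. Finally, $f(r\,\cdot)\to f$ boundedly and pointwise.
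\end{proof}

\subsection{Polynomials of high order}\label{ss:high}
Write $z=(z^{(1)},\dots,z^{(n)})$. Let $\ord_jp$ be the least degree in $z^{(j)}$ of a monomial occurring in $p$, with $\ord_j0=\infty$. A \emph{high sequence} is a $\|\cdot\|$-bounded sequence of polynomials with $\ord_jp_\nu\to\infty$ for every $j$. High sequences are null.

Let $v_N$ be the function that equals $1$ on $[0,N]$, equals $0$ on $[2N,\infty)$, and is linear in between. The operator $L_{j,N}$ multiplies each monomial of degree $k$ in $z^{(j)}$ by $v_N(k)$, and $H_{j,N}=I-L_{j,N}$. Since $L_{j,N}$ is obtained by integrating the rotations of $z^{(j)}$ against a de la Vall\'ee Poussin kernel, we have $\|L_{j,N}\|\le3$ and $\|H_{j,N}\|\le4$. Moreover, $\ord_jH_{j,N}p>N$ for all $p$, and $H_{j,N}p=p$ if $\ord_jp\ge2N$.

For a non-empty set $S\subseteq\{1,\dots,n\}$, we write $T_S$ and $z_S$ for the blocks indexed by $S$. All of our notions apply to the kernels $(K_j)_{j\in S}$. Let $w$ denote the remaining variables. If $T_S$ lies in the corresponding class, then $(T_S,wI)\in\cC$ for every $w$ in the product of the remaining balls. Thus a polynomial in $z_S$ has the same norm in both settings, and Cauchy's estimates give constants $C_\alpha$ such that
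\begin{equation}\label{eq:coeff}
 p=\sum_\alpha w^\alpha q_\alpha(z_S)\quad\Longrightarrow\quad\|q_\alpha\|\le C_\alpha\|p\|.
\end{equation}

\subsection{Free lifts}
Introduce letters $Y_{j,\alpha}$ for $1\le j\le n$ and $0\ne\alpha\in\bN^{d_j}$. Let $\bF$ be the unital algebra they generate, subject only to the rule that letters with different $j$ commute. A word $u=\alpha_1\cdots\alpha_k$ has length $|u|=k$ and weight $\wt u=|\alpha_1|+\dots+|\alpha_k|$. We put $Y_{j,u}=Y_{j,\alpha_1}\cdots Y_{j,\alpha_k}$. The monomials $Y_{1,u_1}\cdots Y_{n,u_n}$ form a basis of $\bF$.

A \emph{row system} is a family of operators $Y=(Y_{j,\alpha})$ such that each row $(Y_{j,\alpha})_\alpha$ is a contraction and operators from different rows commute. The operators within a row need not commute. We give $\bF$, and matrices over it, the norm $\|F\|=\sup_Y\|F(Y)\|$. Creation operators on a tensor product of full Fock spaces show that this is a norm.

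Define a homomorphism $\Gamma$ from $\bF$ onto the polynomials by
\[
 \Gamma(Y_{j,\alpha})=\Big(b_{j,|\alpha|}\frac{|\alpha|!}{\alpha!}\Big)^{1/2}(z^{(j)})^\alpha .
\]
It is onto because $b_{j,1}>0$. A commuting tuple $T$ belongs to $\cC$ if and only if the operators $\Gamma(Y_{j,\alpha})(T)$ form a row system, which we denote by $Y(T)$. In that case $F(Y(T))=(\Gamma F)(T)$.

The next lemma rests on the Blecher--Ruan--Sinclair theorem, which was brought to bear on Agler's norm in \cite{LMP}.

\begin{lem}\label{lem:lift}
Let $p$ be a polynomial with $\|p\|\le1$ and $\ord_jp\ge2N$ for all $j$. Then $p=\Gamma F$ for some $F\in\bF$ with $\|F\|\le2\cdot4^n$ such that every monomial $Y_{1,u_1}\cdots Y_{n,u_n}$ occurring in $F$ satisfies $\wt u_j>N$ for all $j$.
\end{lem}

\begin{proof}
The closure of $\ker\Gamma$ is a proper ideal in the completion of $\bF$, since it is annihilated by $F\mapsto F(0)$. By \cite{BRS}, the quotient of a unital operator algebra by a proper closed ideal has a unital completely isometric representation on a Hilbert space. So there is a unital completely contractive representation $\pi$ of $\bF$ with $\|\pi(F)\|=\operatorname{dist}(F,\ker\Gamma)$. It factors through $\Gamma$, and hence $\pi(F)=(\Gamma F)(T)$ for a commuting tuple $T$. Complete contractivity, applied to finite rows of letters, shows that $T\in\cC$. Thus any preimage of $p$ is at distance $\|p(T)\|\le1$ from $\ker\Gamma$. We may therefore choose a preimage $F_0$ with $\|F_0\|\le2$.

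For each $j$, the circle action $Y_{j,\alpha}\mapsto\lambda^{|\alpha|}Y_{j,\alpha}$ is isometric on $\bF$, and $\Gamma$ carries it to the rotation of $z^{(j)}$. So $H_{j,N}$ lifts to an operator of norm at most $4$ on $\bF$, which multiplies each monomial by $1-v_N(\wt u_j)$. Take $F=H_{1,N}\cdots H_{n,N}F_0$.
\end{proof}

\section{Pure tuples}\label{sec:pure}

For $F\in\bF$ and $k=(k_1,\dots,k_n)$, let $F_k$ be the part of $F$ made up of the monomials with $|u_j|=k_j$ for all $j$. The point of the following lemma is that the constant $16^n$ does not depend on $m$.

\begin{lem}\label{lem:division}
For every $m\ge2$, there is a real sequence $(c_k)_{k\ge0}$ with $\sum_k|1-c_k|<\infty$ that has the following property. If $F\in\bF$ and $F^c=\sum_kc_{k_1}\cdots c_{k_n}F_k$, then
\[
 \|F^c(Y)^*y\|^2\le16^n\|F\|^2\sum_{|u_1|=\dots=|u_n|=m}\|(Y_{1,u_1}\cdots Y_{n,u_n})^*y\|^2
\]
for every row system $Y$ on a Hilbert space $\cK$ and every $y\in\cK$.
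\end{lem}

\begin{proof}
Choose a unit vector $v=(v_0,\dots,v_m)$ with positive entries and $v_0=v_m=1/2$. Let $D$ be the positive matrix of the quadratic form
\[
 x\mapsto\sum_{l=0}^{m-1}\Big|\frac{x_l}{v_l}-\frac{x_{l+1}}{v_{l+1}}\Big|^2,
\]
and put $G=I-D/\|D\|$. Then $G$ is real, symmetric and tridiagonal, $0\le G\le I$, and $\ker(I-G)=\bC v$. Hence $G^k$ converges geometrically to the projection onto $\bC v$. It follows that
\[
 c_k:=4\,(G^k)_{m0}
\]
converges geometrically to $4v_mv_0=1$.

Consider first a single row contraction $(Y_\alpha)$ on $\cK$. Let $\cE$ be a Hilbert space with orthonormal basis $(e_\alpha)$, and write $e_u=e_{\alpha_1}\otimes\dots\otimes e_{\alpha_k}$ for a word $u=\alpha_1\cdots\alpha_k$. Set $\cK_l=\cE^{\otimes l}\otimes\cK$. Define a contraction $R$ on $\bigoplus_{l\ge0}\cK_l$ by
\[
 R(e_u\otimes e_\alpha\otimes x)=e_u\otimes Y_\alpha x,\qquad R|_{\cK_0}=0.
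\]
Note that $R^{|u|}(e_u\otimes x)=Y_ux$, and that $R(e_\alpha\otimes\xi)=e_\alpha\otimes R\xi$ if $\xi\in\cK_l$ with $l\ge1$.

Let $\cG=\bigoplus_{l=0}^m\cE^{\otimes l}$. We define $Z_\alpha$ on $\cG\otimes\cK=\bigoplus_{l=0}^m\cK_l$ by its blocks
\[
 [Z_\alpha]_{il}:\cK_l\to\cK_i,\qquad\xi\mapsto G_{il}\,R^{l+1-i}(e_\alpha\otimes\xi),
\]
which are understood to be $0$ if $|i-l|>1$.

We claim that $(Z_\alpha)$ is a row contraction. Since $G$ is tridiagonal, $h(\lambda)=[G_{il}\lambda^{l+1-i}]_{i,l=0}^m$ is a matrix polynomial. For $|\lambda|=1$, it is unitarily equivalent to $\lambda G$. By Sz.-Nagy's dilation theorem, $\|h(R)\|\le1$. The row $(Z_\alpha)$ is an operator on $\cE\otimes\cG\otimes\cK=\bigoplus_{l=0}^m\cK_{l+1}$. It is the restriction of $h(R)$ to the vectors whose $l$-th entry lies in $\cK_{l+1}$ for each $l$. This proves the claim.

By induction on $k=|u|$, we have
\[
 [Z_u]_{il}\,\xi=(G^k)_{il}\,R^{l+k-i}(e_u\otimes\xi),
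\]
where both sides vanish if $i>l+k$. In particular,
\begin{equation}\label{eq:corner}
 R^m[Z_u]_{m0}=\tfrac14\,c_{|u|}\,Y_u .
\end{equation}
Here $R^m:\cK_m\to\cK$ is the row formed by the words of length $m$ in $(Y_\alpha)$.

Now apply this construction to each row of a row system $Y$. Regard the resulting operators $Z_{j,\alpha}$ as acting on $\cG_1\otimes\dots\otimes\cG_n\otimes\cK$, and trivially on $\cG_i$ for $i\ne j$. In the basis $(e_u)$ of $\cG_j$, the entries of $Z_{j,\alpha}$ are scalar multiples of words in the $j$-th row of $Y$. So operators with different $j$ commute, and $Z$ is a row system. Let
\[
 B:\cK\to\cE_1^{\otimes m}\otimes\dots\otimes\cE_n^{\otimes m}\otimes\cK
\]
be the corner of $F(Z)$ from level $(0,\dots,0)$ to level $(m,\dots,m)$. Then $\|B\|\le\|F\|$. Let $Y^{[m]}$ be the row with entries $Y_{1,u_1}\cdots Y_{n,u_n}$, where $|u_j|=m$ for all $j$. Using \eqref{eq:corner} for each factor of each monomial of $F$, we obtain
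\[
 F^c(Y)=4^n\,Y^{[m]}B .
\]
The lemma follows by taking adjoints.
\end{proof}

For $T\in\cC$, the maps $\Phi_j$ are commuting, weak-$*$ continuous, completely positive contractions. Put $\Phi=\Phi_1\cdots\Phi_n$. The operators $\Phi^m(I)$ decrease to a positive contraction $Q$. We call $T$ \emph{pure} if $Q=0$. For commuting contractions, this says that the product $T_1\cdots T_n$ is of class $C_{\cdot0}$.

\begin{prop}\label{prop:pure}
If $T\in\cC$ is pure and $(p_\nu)$ is a high sequence, then $p_\nu(T)^*\to0$ in the strong operator topology.
\end{prop}

\begin{proof}
We may assume that $\|p_\nu\|\le1$. For large $\nu$, Lemma \ref{lem:lift} gives lifts $F^{(\nu)}$ of $p_\nu$, of norm at most $2\cdot4^n$, in which all words have weight greater than $N_\nu$, where $N_\nu\to\infty$. Let $Y=Y(T)$. Fix $y\in\cK$ and $m\ge2$, and let $(c_k)$ be as in Lemma \ref{lem:division}.

Let $\Pi_{j,k}$ be the projection of $\bF$ onto the span of the monomials with $|u_j|=k$. It is contractive, being a Fourier coefficient of the isometric action $Y_{j,\alpha}\mapsto\lambda Y_{j,\alpha}$. Hence $C_j=I-\sum_k(1-c_k)\Pi_{j,k}$ is bounded on $\bF$. Since $F^c=C_1\cdots C_nF$, telescoping gives
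\begin{equation}\label{eq:telescope}
 F^{(\nu)}=(F^{(\nu)})^c+\sum_{j=1}^n\sum_{k=0}^\infty(1-c_k)B_{j,k,\nu},\qquad B_{j,k,\nu}=\Pi_{j,k}C_1\cdots C_{j-1}F^{(\nu)} .
\end{equation}
The norms of the $B_{j,k,\nu}$ are bounded by a constant $\gamma$ that depends only on $m$ and $n$.

We can write
\[
 B_{j,k,\nu}=\sum_{|u|=k,\ \wt u>N_\nu}Y_{j,u}A_u,
\]
where the $A_u$ involve only letters from the other rows. Evaluate this at the row system on $\big(\bigoplus_{l\ge 0}\cE_j^{\otimes l}\big)\otimes\cK$ whose $j$-th row consists of the left creation operators tensored with $I$, and whose other entries are $I\otimes Y_{i,\alpha}$. The tensor product of the vacuum vector with $x\in\cK$ is mapped to $\sum_ue_u\otimes A_u(Y)x$. So the column $(A_u(Y))_u$ has norm at most $\gamma$, and therefore
\[
 \|B_{j,k,\nu}(Y)^*y\|^2\le\gamma^2\sum_{|u|=k,\ \wt u>N_\nu}\|Y_{j,u}^*y\|^2 .
\]
The sum over all words of length $k$ is at most $\|y\|^2$. Thus the right-hand side is at most $\gamma^2\|y\|^2$ and tends to $0$ as $\nu\to\infty$. By dominated convergence, the double sum in \eqref{eq:telescope} contributes nothing in the limit. Lemma \ref{lem:division} now yields
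\[
 \limsup_{\nu\to\infty}\|p_\nu(T)^*y\|^2\le4\cdot16^{2n}\langle\Phi^m(I)y,y\rangle .
\]
Let $m\to\infty$.
\end{proof}

\section{\texorpdfstring{$\cM$-absolute continuity}{M-absolute continuity}}\label{sec:ac}

This section proves Theorems \ref{thm:main} and \ref{thm:general}. We first show that on high sequences, every tuple in $\cC$ behaves like a normal one. This requires a special case of a lemma of Shanbhag \cite{Shanbhag}, whose short proof we include.

\begin{lem}\label{lem:constant}
Let $b(t)=\sum_{l\ge1}b_lt^l$ be one of the series $b_j$. If $x_k\ge0$ and $x_k=\sum_{l\ge1}b_lx_{k+l}$ for all $k\ge0$, then $(x_k)$ is constant.
\end{lem}

\begin{proof}
Every non-negative solution satisfies $x_{k+l}\le b_1^{-l}x_k$. If one term vanishes, then so do all later terms, and then by the equation all earlier ones. Otherwise, let $t=\sup_kx_{k+1}/x_k$. Then $x_k'=tx_k-x_{k+1}$ is again a non-negative solution, and there are indices $k_i$ with $x'_{k_i}/x_{k_i}\to0$. Hence $x'_{k_i+l}/x_{k_i}\to0$ for every $l$, and by induction $x_{k_i+l}/x_{k_i}\to t^l$. Fatou's lemma gives $b(t)\le1$, so $t\le1$ by \eqref{eq:b}. Thus $(x_k)$ is non-increasing, and $x_k\le b(1)x_{k+1}\le x_{k+1}$.
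\end{proof}

\begin{lem}\label{lem:asymptote}
Let $T\in\cC$ act on a separable space $\cK$. Then there are a commuting tuple $U$ on a separable space $\cL$, all of whose blocks are spherical unitaries, and a contraction $V:\cK\to\cL$ such that
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $p(T)V^*=V^*p(U)$ for every polynomial $p$, and
\item $p_\nu(T)-V^*p_\nu(U)V\to0$ in the weak operator topology for every high sequence $(p_\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
From $\Phi^{m+1}(I)\le\Phi_j(\Phi^m(I))\le\Phi^m(I)$, we get $\Phi_j(Q)=Q$. Lemma \ref{lem:constant}, applied to $x_k=\langle\Psi_j^k(Q)y,y\rangle$, shows that $\Psi_j(Q)=Q$. Consequently, the formula
\[
 W_i^{(j)}Q^{1/2}=Q^{1/2}T_i^{(j)*}
\]
defines commuting operators on $\cL_0=\overline{\ran Q^{1/2}}$ with $\sum_iW_i^{(j)*}W_i^{(j)}=I$ for each $j$. Then $n^{-1/2}W$ is a spherical isometry, so it is subnormal by Athavale's theorem \cite{Athavale}. Let $N$ be the minimal normal extension of $W$, acting on $\cL$. For $x\in\cL_0$,
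\[
 \Big\|x-\sum_iN_i^{(j)*}N_i^{(j)}x\Big\|^2=\|x\|^2-2\sum_i\|W_i^{(j)}x\|^2+\sum_{i,k}\|W_i^{(j)}W_k^{(j)}x\|^2=0 .
\]
By minimality, each block of $N$ is a spherical unitary. Let $U=N^*$, and let $V$ be $Q^{1/2}$ regarded as a map into $\cL$. Then (i) holds, and $V^*V=Q$.

Put $\Delta=I-Q$. We have $b_{j,1}\Psi_j(\Delta)\le\Phi_j(\Delta)\le\Delta$. Hence the formula
\[
 \widetilde T_i^{(j)*}\Delta^{1/2}=\Delta^{1/2}T_i^{(j)*}
\]
defines a commuting tuple $\widetilde T\in\cC$ on $\overline{\ran\Delta^{1/2}}$. It is pure, because $\Phi^m(\Delta)=\Phi^m(I)-Q\to0$. If $(p_\nu)$ is high, then Proposition \ref{prop:pure} shows that $\Delta^{1/2}p_\nu(T)^*=p_\nu(\widetilde T)^*\Delta^{1/2}\to0$ strongly. Since $p_\nu(T)-V^*p_\nu(U)V=p_\nu(T)\Delta$ by (i), we obtain (ii).
\end{proof}

Let $\bS=\partial\bB_{d_1}\times\dots\times\partial\bB_{d_n}$. The next lemma plays the role that Henkin's theorem and the Cole--Range theorem play in \cite{BHM}. Its proof uses Leibenson's solution of Gleason's problem and the usual estimate for complex tangential derivatives, see \cite[Chapters 6 and 9]{Rudin}.

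\begin{lem}\label{lem:ideal}
Let $\mu$ be a finite positive measure on $\bS$. Let $\cI$ be the weak-$*$ closure of the set of all weak-$*$ limits in $L^\infty(\mu)$ of high sequences. Then $\cI=\chi_EL^\infty(\mu)$ for some Borel set $E$.
\end{lem}

\begin{proof}
Define $\cI_\infty\supseteq\cI$ in the same way, but require the sequences to be bounded only in the supremum norm. Both sets are subspaces that are invariant under multiplication by polynomials. We show that $\cI_\infty$ is also invariant under the conjugate of each coordinate.

Fix a block $j$. Denote its variables by $\zeta$ and the others by $w$. Let $\|p\|_\infty\le1$ and $\ord_jp\ge N\ge1$, and set
\[
 q(\zeta,w)=\int_0^1\frac{\partial p}{\partial\zeta_i}(t\zeta,w)\,dt .
\]
Then $\ord_kq\ge\ord_kp-1$ for all $k$. For $(\zeta,w)\in\bS$, write the $i$-th basis vector as $\overline{\zeta_i}\,\zeta+\tau$, where $\tau\perp\zeta$ and $|\tau|\le1$. As $p(0,w)=0$, this gives
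\[
 q(\zeta,w)=\overline{\zeta_i}\,p(\zeta,w)+\int_0^1D_\tau p(t\zeta,w)\,dt .
\]
By the Schwarz lemma, $|p(\eta,w)|\le|\eta|^N$ for $\eta\in\bB_{d_j}$. Cauchy's estimate on the disc $\{t\zeta+\lambda\tau:|\lambda|^2\le(1-t^2)/2\}$ therefore shows that
\[
 |q-\overline{\zeta_i}\,p|\le\int_0^1\Big(\frac2{1-t^2}\Big)^{1/2}\Big(\frac{1+t^2}2\Big)^{N/2}dt\quad\text{on }\bS .
\]
The integral tends to $0$ as $N\to\infty$. Since $\|q\|_\infty$ is attained on $\bS$, the asserted invariance follows.

Thus $\cI_\infty$ is invariant under $C(\bS)$, which is weak-$*$ dense in $L^\infty(\mu)$. So $\cI_\infty=\chi_{E_\infty}L^\infty(\mu)$ for some Borel set $E_\infty$. Let $\varphi\in\cI$ and $\psi\in L^\infty(\mu)$. Then $\psi\chi_{E_\infty}$ belongs to $\cI_\infty$, and hence to the weak-$*$ closure of the analytic polynomials. It follows that $\psi\varphi=(\psi\chi_{E_\infty})\varphi\in\cI$. Therefore $\cI$ is a weak-$*$ closed ideal, as required.
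\end{proof}

For $T\in\cC$, let $\cJ(T)$ be the weak-$*$ closure of the set of all weak-$*$ limits of $(p_\nu(T))$, where $(p_\nu)$ is a null sequence. It is an ideal in the unital weak-$*$ closed algebra generated by $T$.

\begin{prop}\label{prop:projection}
Let $T\in\cC$ act on a separable space. Then there is an orthogonal projection $P\in\cJ(T)$ such that every block of $T$ is a spherical unitary on $\ran P$, and $p_\nu(T)(I-P)\to0$ in the weak operator topology for every high sequence $(p_\nu)$.
\end{prop}

\begin{proof}
Let $U$ and $V$ be as in Lemma \ref{lem:asymptote}. Let $\mu$ be a scalar spectral measure of $U$, and let $\cI=\chi_EL^\infty(\mu)$ be as in Lemma \ref{lem:ideal}. The map $\theta(\varphi)=V^*\varphi(U)V$ on $L^\infty(\mu)$ is weak-$*$ continuous and preserves adjoints.

Suppose that a high sequence $(p_\nu)$ tends to $\varphi$ weak-$*$ in $L^\infty(\mu)$. Then $p_\nu(T)\to\theta(\varphi)$ by (ii), and together with (i) this gives
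\[
 \theta(\varphi)\in\cJ(T),\qquad\theta(\varphi)V^*=V^*\varphi(U).
\]
By continuity, both relations hold for all $\varphi\in\cI$. The second one implies that $\theta(\varphi)\theta(\psi)=\theta(\varphi\psi)$ for $\varphi,\psi\in\cI$. So $\theta$ is a $*$-homomorphism on $\cI$.

Let $P=\theta(\chi_E)$. This is an orthogonal projection in $\cJ(T)$, so its range reduces $T$. By (i), we have $T_i^{(j)}P=\theta(z_i^{(j)}\chi_E)$. Hence every block is a spherical unitary on $\ran P$.

Finally, every subsequence of a high sequence has a further subsequence that converges weak-$*$ to some $\varphi\in\cI$. Along it, $p_\nu(T)(I-P)$ tends to $\theta(\varphi)-\theta(\varphi\chi_E)=0$.
\end{proof}

It remains to pass from high sequences to all null sequences.

\begin{thm}\label{thm:decomposition}
Let $T\in\cC$ act on a separable space $\cK$. Then $\cK$ is an orthogonal sum
\[
 \cK=\cK_a\oplus\cK_1\oplus\dots\oplus\cK_n
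\]
of reducing subspaces for $T$ with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For each $j$, the block $T^{(j)}$ is a spherical unitary on $\cK_j$.
\item The projection onto $\cK_a^\perp$ belongs to $\cJ(T)$.
\item $\cK_a$ is the largest invariant subspace on which $T$ is $\cM$-absolutely continuous.
\end{enumerate}
\end{thm}

\begin{proof}
For each non-empty $S\subseteq\{1,\dots,n\}$, apply Proposition \ref{prop:projection} to $T_S$. This gives a projection $P_S\in\cJ(T_S)\subseteq\cJ(T)$. These projections commute with each other and with all of $T$. Let
\[
 P=I-\prod_S(I-P_S)\in\cJ(T),\qquad\cK_a=\ker P .
\]
The range of $P$ is an orthogonal sum of reducing subspaces, each contained in some $\ran P_S$. Grouping them according to $\min S$ gives spaces $\cK_j$ for which (a) and (b) hold. If $T$ is absolutely continuous on an invariant subspace containing $x$, then $X\mapsto\langle Xx,x\rangle$ vanishes on $\cJ(T)$, so $Px=0$.

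We are left to show that $T$ is absolutely continuous on $\cK_a$. Fix $x,y\in\cK_a$ and put $\rho(p)=\langle p(T)x,y\rangle$. We prove the following statement for all $S\subseteq\{1,\dots,n\}$ by downward induction on $|S|$:
\begin{equation}\tag{$*_S$}
 \rho(p_\nu)\to0\ \text{ for every null sequence with }\ord_jp_\nu\to\infty\text{ for all }j\in S .
\end{equation}
By Lemma \ref{lem:extension}, the case $S=\emptyset$ is what we need.

Let $j_1,\dots,j_r$ be the indices outside $S$, where $r=0$ is allowed, and let $w$ denote the corresponding variables. For every $N$,
\begin{equation}\label{eq:split}
 p_\nu=L_{j_1,N}\cdots L_{j_r,N}\,p_\nu+\sum_{s=1}^rH_{j_s,N}L_{j_1,N}\cdots L_{j_{s-1},N}\,p_\nu .
\end{equation}
For fixed $N$, the first term has the form $\sum_\alpha w^\alpha q_{\alpha,\nu}(z_S)$, where $\alpha$ runs through a fixed finite set. If $S=\emptyset$, then the $q_{\alpha,\nu}$ are numbers that tend to $0$. If $S\ne\emptyset$, then \eqref{eq:coeff} shows that each $(q_{\alpha,\nu})_\nu$ is a high sequence in the variables $z_S$. Since $P_Sx=0$, it follows that $q_{\alpha,\nu}(T_S)x\to0$ weakly. In either case, the value of $\rho$ at the first term tends to $0$.

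By a diagonal argument, this remains true if $N=N_\nu$ tends to infinity slowly enough. For this choice, the $s$-th term of the sum in \eqref{eq:split} is bounded by $4\cdot3^n\|p_\nu\|$, and its order tends to infinity in every block indexed by $S\cup\{j_s\}$. The induction hypothesis applies to it, and $(*_S)$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
The space on which $T$ acts is an orthogonal sum of separable reducing subspaces. On each of them, the hypothesis of Theorem \ref{thm:general} forces $\cK_1=\dots=\cK_n=0$ in Theorem \ref{thm:decomposition}. So if $(p_\nu)$ is a null sequence, then $p_\nu(T)\to0$ weakly on each summand, and hence on the whole space. Lemma \ref{lem:extension} gives Theorem \ref{thm:general}. Theorem \ref{thm:main} is the case in which every $K_j$ is the Szeg\H{o} kernel, combined with the last assertion of Lemma \ref{lem:extension}.
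\end{proof}

We can now characterize absolute continuity in general. For non-empty $S$, let $\cK^u_S$ be the largest reducing subspace for $T$ on which all blocks indexed by $S$ are spherical unitaries. Call a positive measure $\mu$ on $\prod_{j\in S}\partial\bB_{d_j}$ \emph{$\cM$-Henkin} if every null sequence in the variables $z_S$ tends to $0$ weak-$*$ in $L^\infty(\mu)$.

\begin{cor}\label{cor:henkin}
A tuple $T\in\cC$ on a separable space is $\cM$-absolutely continuous if and only if, for every non-empty $S$, the spectral measure of $T_S|_{\cK_S^u}$ is $\cM$-Henkin.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lem:extension}. Conversely, the condition says that every operator in $\cJ(T_S)$ vanishes on $\cK^u_S$. In the proof of Theorem \ref{thm:decomposition}, we have $P_S\in\cJ(T_S)$ and $\ran P_S\subseteq\cK_S^u$. So every $P_S$ is zero.
\end{proof}

It is not enough to test the singletons $S$. If $U$ is the bilateral shift, then $U$ and $U^*$ are absolutely continuous, but $(z_1z_2)^\nu$ takes the value $I$ at $(U,U^*)$ for all $\nu$.

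The decomposition also gives an F.~and M.~Riesz theorem for $\cA$. For one block, such descriptions of the dual are due to Clou\^atre and Davidson \cite{CD16} and to Davidson and Hartz \cite{DH}. Call a tuple in $\cC$ on a separable space \emph{singular} if $\cK_a=0$. Let $\cS\subseteq\cA^*$ be the set of functionals $p\mapsto\langle p(T)x,y\rangle$ with $T$ singular.

\begin{cor}\label{cor:dual}
The set $\cS$ is a subspace, and $\cA^*=\cM_*\oplus_1\cS$ isometrically.
\end{cor}

\begin{proof}
If $T$ and $T'$ are singular, then (b) shows that the absolutely continuous part of $T\oplus T'$ splits along the two summands, so it is zero by (c). Hence $\cS$ is a subspace. If $T$ is singular, then $\cJ(T)$ contains every $p(T)$. A vector functional of $T$ that lies in $\cM_*$ vanishes on $\cJ(T)$, so $\cM_*\cap\cS=0$.

By the Hahn--Banach theorem and the GNS construction, every $\rho\in\cA^*$ has the form $\rho(p)=\langle p(T)x,y\rangle$, where $T\in\cC$ acts on a separable space and $\|x\|\|y\|=\|\rho\|$. Splitting $x$ and $y$ along $\cK_a\oplus\cK_a^\perp$ gives $\rho=\rho_a+\rho_s$ with $\rho_a\in\cM_*$ and $\rho_s\in\cS$. By the Cauchy--Schwarz inequality, $\|\rho_a\|+\|\rho_s\|\le\|x\|\|y\|$.
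\end{proof}

\begin{rem}\label{rem:infinite}
Theorem \ref{thm:main} fails for infinitely many contractions. The example consists of Foguel--Hankel operators, which are used for related estimates in \cite{Hartz25}. Let $S$ be the unilateral shift on $\ell^2$. For $k\ge1$, let $X_ke_i=e_{k-i}$ if $0\le i\le k$, and $X_ke_i=0$ otherwise. Since $S^*X_k=X_kS$, the operators
\[
 T_0=\begin{bmatrix}S^*&0\\0&S\end{bmatrix},\qquad T_k=\begin{bmatrix}0&X_k\\0&0\end{bmatrix}\quad(k\ge1)
\]
are commuting completely non-unitary contractions. The monomials $z_kz_0^k$ tend to $0$ pointwise on the infinite polydisc. However, $T_kT_0^k$ is a rank one operator that does not depend on $k$.
\end{rem}

\section{Polynomially bounded tuples}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. From now on, $\cC$ is the class of commuting quadruples of contractions, $\|\cdot\|$ is the Schur--Agler norm, and $\sigma$ is Haar measure on $\bT^4$. We write $z^N=(z_1^N,\dots,z_4^N)$, and $g_s$ is the homogeneous part of degree $s$ of a polynomial $g$. The input from \cite{VN26} is the statement that
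\begin{equation}\label{eq:vn}
 \sup\{\|r\|/\|r\|_\infty:0\ne r\in\bC[z_1,z_2,z_3]\}=\infty .
\end{equation}
The fourth variable allows us to realize \eqref{eq:vn} by a \emph{positive} density.

\begin{lem}\label{lem:block}
For every $\varepsilon>0$, there are a homogeneous polynomial $p$ of some degree $s\ge1$ with $\|p\|_\infty=1$ and a trigonometric polynomial $w\ge0$ on $\bT^4$ such that
\[
 \Big|\int pw\,d\sigma\Big|\ge\frac14\qquad\text{and}\qquad\Big|\int g\,(w-1)\,d\sigma\Big|\le\varepsilon\|g_s\|\quad\text{for all polynomials } g.
\]
In particular, $\int w\,d\sigma=1$.
\end{lem}

\begin{proof}
Replacing $r$ by $z_4^s\,r(z_1/z_4,z_2/z_4,z_3/z_4)$ for large $s$ preserves the supremum norm. It does not decrease the Schur--Agler norm, as one sees by taking $T_4=I$. By \eqref{eq:vn} and duality, there are therefore $s\ge1$ and a functional $\lambda$ on the homogeneous polynomials of degree $s$ that has norm $1$ for $\|\cdot\|_\infty$ and norm at most $\varepsilon$ for $\|\cdot\|$. Choose $p$ with $\|p\|_\infty=\lambda(p)=1$.

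Represent $\lambda$ by a complex measure $\tau$ on $\bT^4$ of total variation $1$. After averaging, we may assume that $\int\varphi(\zeta z)\,d\tau(z)=\zeta^s\int\varphi\,d\tau$ for all $\zeta\in\bT$ and $\varphi\in C(\bT^4)$. Then $|\tau|$ is invariant under $z\mapsto\zeta z$. So every polynomial $g$ satisfies
\[
 \int g\,d|\tau|=g(0),\qquad\int g\,d\tau=\lambda(g_s),\qquad\int g\,d\overline\tau=0 .
\]
Let $\kappa$ be a Fej\'er kernel on $\bT^4$, and put $w=\kappa*(|\tau|+\re\tau)\ge0$. Then
\[
 \int gw\,d\sigma=g(0)+\tfrac12\lambda(\kappa*g_s).
\]
Convolution with $\kappa$ is contractive for $\|\cdot\|$, which gives the second inequality. The first one holds once the order of $\kappa$ is large enough.
\end{proof}

\begin{lem}\label{lem:roots}
Let $g$ be a polynomial, and let $\beta\in\bZ^4$ satisfy $|\beta_i|<N$ for all $i$. Then $h(z)=\sum_{\alpha\in\bZ^4}\widehat g(N\alpha-\beta)z^\alpha$ is an analytic polynomial, and $\|h\|\le\|g\|$.
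\end{lem}

\begin{proof}
If $N\alpha_i-\beta_i\ge0$, then $\alpha_i\ge0$, so $h$ is analytic. Given $T\in\cC$ on $\cK$, we take $N$-th roots by means of companion matrices. Let $R_i$ act on the $i$-th factor and the last factor of $(\bC^N)^{\otimes4}\otimes\cK$ by
\[
 e_a\otimes x\mapsto e_{a+1}\otimes x\quad(0\le a<N-1),\qquad e_{N-1}\otimes x\mapsto e_0\otimes T_ix .
\]
Then $R\in\cC$. For $a,b\in\{0,\dots,N-1\}^4$, the $(b,a)$ entry of $g(R)$ is $\sum_\alpha\widehat g(N\alpha+b-a)T^\alpha$. Choosing $a-b=\beta$, we find that $\|h(T)\|\le\|g\|$.
\end{proof}

Call a polynomial $g$ \emph{accretive} if $\re g(T)\ge0$ for all $T\in\cC$. For $s\ge1$, the operator $g_s(T)$ is then a Fourier coefficient of the positive function $\zeta\mapsto2\re g(\zeta T)$. Hence
\begin{equation}\label{eq:accretive}
 \|g_s\|\le2\re g(0).
\end{equation}

\begin{prop}\label{prop:measure}
There are a probability measure $\mu$ on $\bT^4$ and polynomials $f_k$ with $\|f_k\|_\infty\le1$ and $f_k\to0$ pointwise on $\bD^4$ such that
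\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $|\int f_k\,d\mu|\ge1/4$ for all $k$, and
\item $|\int g\,d\mu-g(0)|\le\re g(0)$ for every accretive polynomial $g$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct trigonometric polynomials $u_k\ge0$ inductively, starting with $u_0=1$. Given $u_{k-1}$, choose $\varepsilon_k>0$ with $2\varepsilon_k\sum_\beta|\widehat u_{k-1}(\beta)|\le2^{-k}$. Let $p_k,s_k,w_k$ be given by Lemma \ref{lem:block} for $\varepsilon_k$. Let $D_k$ bound $|\beta|_1$ for all frequencies $\beta$ of $u_{k-1},f_1,\dots,f_{k-1}$, and choose an integer $N_k>2D_k+k$. Put
\[
 u_k(z)=u_{k-1}(z)\,w_k(z^{N_k}),\qquad f_k(z)=p_k(z^{N_k}).
\]
Then $\|f_k\|_\infty=1$, and $f_k\to0$ on $\bD^4$ because $N_k\to\infty$.

If all frequencies of $\varphi$ satisfy $|\beta|_1<N$, then $\int\varphi(z)\psi(z^N)\,d\sigma=\int\varphi\,d\sigma\int\psi\,d\sigma$ for every trigonometric polynomial $\psi$. It follows that $\int u_k\,d\sigma=1$, and that $\int f_ku_l\,d\sigma=\int p_kw_k\,d\sigma$ for all $l\ge k$. Let $\mu$ be a weak-$*$ cluster point of $(u_k\sigma)$. Then (i) holds.

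Let $g$ be accretive, and let $\beta$ be a frequency of $u_{k-1}$. Define $h$ as in Lemma \ref{lem:roots} with $N=N_k$. Then
\[
 \int g(z)\,z^\beta\big(w_k(z^{N_k})-1\big)\,d\sigma=\int h\,(w_k-1)\,d\sigma .
\]
The polynomial $h_{s_k}$ arises in the same way from $g_s$, where $s=N_ks_k-\sum_i\beta_i\ge1$. By Lemmas \ref{lem:block} and \ref{lem:roots} and by \eqref{eq:accretive}, the integral has modulus at most $2\varepsilon_k\re g(0)$. Summing over $\beta$, we obtain
\[
 \Big|\int g\,(u_k-u_{k-1})\,d\sigma\Big|\le2^{-k}\re g(0).
\]
Summing over $k$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mu$ and $f_k$ be as in Proposition \ref{prop:measure}, and let $U$ be the tuple of multiplications by the coordinates on $L^2(\mu)$. We find an equivalent norm on $L^2(\mu)$ in which each $U_j$ is a completely non-unitary contraction.

The functional $\omega(g)=2g(0)-\int g\,d\mu$ is unital. By (ii), it has non-negative real part on accretive polynomials. Since $\|g\|-\zeta g$ is accretive for all $\zeta\in\bT$, it follows that $\omega$ is contractive on $\cA$. We extend it to a state on a $C^*$-algebra containing $\cA$. The GNS construction gives $B\in\cC$ and a unit vector $\xi_0$ with $\omega(g)=\langle g(B)\xi_0,\xi_0\rangle$.

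Let $\cN$ be the invariant subspace of $B\oplus U$ generated by $\xi=\xi_0\oplus1$, and let $R$ be the restriction of $B\oplus U$ to $\cN$. Then $\langle g(R)\xi,\xi\rangle=2g(0)$. So $\|\xi\|^2=2$, and $\xi$ is orthogonal to the range of each $R_j$. Writing $x\otimes x$ for the operator $\langle\cdot,x\rangle x$, we conclude that $I-R_jR_j^*\ge\frac12\,\xi\otimes\xi$.

Let $W:\cN\to L^2(\mu)$ be the projection onto the second component, and put $G=WW^*\le I$. Since $WR_j=U_jW$ and $W\xi=1$, we have
\[
 G-U_jGU_j^*=W(I-R_jR_j^*)W^*\ge\tfrac12\,1\otimes1 .
\]
Choose numbers $t_\gamma>0$, for $\gamma\in\bZ^4$, with sum $\delta$, and set
\[
 \Lambda=I+\sum_\gamma t_\gamma\,U^\gamma GU^{-\gamma},\qquad T_j=\Lambda^{-1/2}U_j\Lambda^{1/2}.
\]
Then $I\le\Lambda\le(1+\delta)I$, so that $\|p(T)\|\le(1+\delta)\|p\|_\infty$ for all polynomials $p$. Moreover,
\[
 \Lambda^{1/2}(I-T_jT_j^*)\Lambda^{1/2}=\Lambda-U_j\Lambda U_j^*\ge\frac12\sum_\gamma t_\gamma\,z^\gamma\otimes z^\gamma .
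\]
The last operator is injective, because the trigonometric polynomials are dense in $L^2(\mu)$. Hence $\|T_j^*x\|<\|x\|$ for all $x\ne0$, and $T_j$ is a completely non-unitary contraction.

Finally, $f_k\to0$ weak-$*$ in $H^\infty(\bD^4)$, whereas
\[
 \langle f_k(T)\Lambda^{-1/2}1,\Lambda^{1/2}1\rangle=\int f_k\,d\mu
\]
has modulus at least $1/4$ for all $k$.
\end{proof}

\begin{rem}
By Theorem \ref{thm:main}, the tuple $T$ just constructed has a weak-$*$ continuous $\SA_4$-functional calculus, and by similarity so does $U$. Thus $\mu$ is $\SA_4$-Henkin, but it is not a Henkin measure for $H^\infty(\bD^4)$. This is a polydisc counterpart of Hartz's example for the Drury-Arveson space \cite{Hartz18}. It shows that the measures in Corollary \ref{cor:henkin} cannot be replaced by classical Henkin measures.
\end{rem}

\end{document}
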